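\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vc}{\mathbf c}
\newcommand{\ve}{\mathbf e}
\newcommand{\vm}{\mathbf m}
\newcommand{\vq}{\mathbf q}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\vz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\newtheorem*{conj}{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\title{Short proofs for multiply union families in $\N^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A family $A\subset\N^n$ is $r$-wise $s$-union if the coordinatewise maximum
of any $r$ of its members has coordinate sum at most $s$.
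Frankl, Shinohara and Tokushige found the largest such families
(i) when $n$ is large in terms of $r$ and $s$, and (ii) when $n=r+1$.
We give short self-contained proofs of both results, including the
description of the extremal families. The proof of (i) works for all
$n>s^22^s+r$.
\end{abstract}

\maketitle

\section{Introduction}
Write $\N:=\{0,1,2,\ldots\}$ and $[n]:=\{1,\ldots,n\}$, and fix integers
$r\geq2$ and $s\geq1$. A classical question asks how many subsets of $[n]$
one can choose if no $r$ of them cover more than $s$ points.
Frankl and Tokushige \cite{FT} studied the case $r=2$ with integer sequences
in place of sets. Frankl, Shinohara and Tokushige \cite{FST} then treated
every $r$ in $\N^n$, both for large $n$ and for $n=r+1$.
The purpose of this note is to give simpler proofs of the theorems of
\cite{FST}.

We mostly keep their notation. The {\sl weight} of $\vx\in\N^n$ is
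$|\vx|:=x_1+\cdots+x_n$, and its {\sl support} is $\supp(\vx):=\{i:x_i>0\}$.
The {\sl join} $\vx\vee\vy$ is the coordinatewise maximum, and $\vx\prec\vy$
means that $x_i\leq y_i$ for every $i$. A family $A\subset\N^n$ is
{\sl $r$-wise $s$-union} if
\[
 |\vx_1\vee\cdots\vee\vx_r|\leq s
\]
for all, not necessarily distinct, $\vx_1,\ldots,\vx_r\in A$.
Such a family is finite.

The extremal families are built from balls. Define the {\sl excess}
$\vx\setminus\vc$ by $(\vx\setminus\vc)_i:=\max\{x_i-c_i,0\}$, so that
$|\vx\vee\vc|=|\vc|+|\vx\setminus\vc|$. For $\vc\in\N^n$ and $k\in\Z$ put
\[
 \DD(\vc):=\{\vx\in\N^n:\vx\prec\vc\},\qquad
 \BB(\vc,k):=\{\vx\in\N^n:|\vx\setminus\vc|\leq k\}.
\]
The ball $\BB(\vc,k)$, written $\DD(\mathcal S(\vc,k))$ in \cite{FST}, is
clearly $r$-wise $(|\vc|+rk)$-union. Let $\ve_1,\ldots,\ve_n$ be the unit
vectors, $\tilde\ve_p:=\ve_1+\cdots+\ve_p$, and $\one:=\tilde\ve_n$.
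Whenever $n\geq r$, $d\in\N$, and $\va\in\N^n$ has weight $s-rd$, set
$u:=n-r+1$ and
\[
 K(r,n,\va,d):=\bigcup_{i=0}^{\lfloor d/u\rfloor}\BB(\va+i\one,d-ui).
\]
This family is $r$-wise $s$-union, see Lemma~\ref{la:K}.
Call $\va$ {\sl balanced} if no two of its entries differ by more than $1$.

\begin{conj}[\cite{FST}]
Let $n\geq r$. Every $r$-wise $s$-union family $A\subset\N^n$ satisfies
\[
 |A|\leq\max|K(r,n,\va,d)|,
\]
the maximum being over $0\leq d\leq\lfloor s/r\rfloor$ and balanced $\va$ of
weight $s-rd$. Equality is possible only if $A$ is one of these families.
\end{conj}

The first theorem of \cite{FST} confirms this for large $n$. The threshold is
left unspecified there, and our proof supplies one.

\begin{thm}\label{thm:large}
Let $s=dr+p$ with $d,p\in\N$ and $p<r$, and let $n>s^22^s+r$.
Then every $r$-wise $s$-union family $A\subset\N^n$ satisfies
\[
 |A|\leq|\BB(\tilde\ve_p,d)|,
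\]
with equality if and only if $A=\BB(\tilde\ve_p,d)$ after a permutation of the
coordinates.
\end{thm}

In this range $u>d$, so $\BB(\tilde\ve_p,d)=K(r,n,\tilde\ve_p,d)$.
The analogue of Theorem~\ref{thm:large} in $\{0,1\}^n$ is due to Frankl
\cite{F}, and Cambie, Gir\~ao and Kang \cite{CGK} reproved it by shifting and
induction on $p$. The problem in $\{0,1\}^n$ was recently solved for all $n$,
see \cite{FWYZ,KS}. None of these results is used below.

The proof in \cite{FST} passes to a down set, splits into cases according to
the $t$-wise joins for $t\leq r$, and fixes an auxiliary join of members.
It then assembles the center of the ball from the kernels of large sunflowers,
and bounds the remaining members by the Erd\H os matching theorem.
We replace these steps by one definition: the $i$th coordinate of the center
is the $(M+1)$st largest $i$th coordinate occurring in $A$, for a suitable $M$.
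Two short claims then finish the proof, and both use familiar devices.
Claim~\ref{cl:few} rests on the folklore fact that the points of a maximal
matching form a cover. Claim~\ref{cl:all} joins a given member with $r-1$
others that cover the center, as the last step in \cite{FST} does, and finds
them by a greedy count like that of \cite[Lemma~3.3 and Proposition~3.4]{CGK}.

The second theorem of \cite{FST} does not need $n$ to be large, but has an
extra hypothesis on $A$.

\begin{thm}\label{thm:P}
Let $n\geq r$ and let $A\subset\N^n$ be $r$-wise $s$-union. Suppose that there
are $d\in\N$ and $\va\in\N^n$ with $|\va|=s-rd$ such that
\[
 \va+d\ve_j\in A\quad\text{for all }j\in[n].
\]
Then the Conjecture, including the case of equality, holds for $A$.
\end{thm}

In \cite{FST} the hypothesis is imposed for a particular pair $\va,d$,
computed from the coordinatewise maximum of $A$, so the above statement
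contains theirs. We prove it in the last section, together with the case
$n=r+1$ of the Conjecture (Corollary~\ref{cor}). The inclusion of $A$ in some
$K(r,n,\va,d)$ is obtained by a shortened form of the original argument.
What is new there is the proof that balanced $\va$ is best. A single injection
replaces the exact enumeration of $K(r,n,\va,d)$ and the inequalities for
symmetric polynomials used in \cite{FST}.

\section{Proof of Theorem~\ref{thm:large} --- finding the center}
Let $N_k:=\binom{n+k}{k}$ be the number of vectors in $\N^n$ of weight at most
$k$, with $N_{-1}:=0$. Every $\vx\in\N^n$ is the sum of $\vx\setminus\vc$ and
a vector in $\DD(\vc)$. Hence
\begin{equation}\label{eq:ball}
 |\BB(\vc,k)|\leq|\DD(\vc)|\,N_k,\qquad
 |\DD(\vc)|=\prod_{i=1}^n(c_i+1)\leq2^{|\vc|},
\end{equation}
and the last inequality is strict unless $\vc\in\{0,1\}^n$.

Put $M:=2^sN_{d-1}$. Since $N_{d-1}=\frac d{n+d}N_d$, $2d\leq s$ and
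$n>s^22^s$, we have $2sM<N_d$.

Let $A$ be $r$-wise $s$-union with $|A|\geq|\BB(\tilde\ve_p,d)|$. It suffices
to show that $A\subset\BB(\vc,d)$ for some $\vc\in\{0,1\}^n$ of weight $p$.
At least $N_d-pN_{d-1}$ vectors of weight at most $d$ vanish on $[p]$, and
adding any vector of $\DD(\tilde\ve_p)$ to one of them gives a member of
$\BB(\tilde\ve_p,d)$. Thus
\begin{equation}\label{eq:big}
 |A|\geq2^p(N_d-pN_{d-1})\geq 2^pN_d-sM>(2^p-1)N_d+sM.
\end{equation}
In particular $|A|>M$. Define $\vq\in\N^n$ by letting $q_i$ be the $(M+1)$st
largest of the numbers $x_i$, $\vx\in A$, counted with multiplicity.
So at most $M$ members of $A$ have $x_i>q_i$, while more than $M$ have
$x_i\geq q_i$.

\begin{claim}\label{cl:few}
At most $sM$ members of $A$ lie outside $\BB(\vq,d)$.
\end{claim}
\begin{proof}
Among these members take a maximal collection whose excesses over $\vq$ have
pairwise disjoint supports, and let $T$ be the union of those supports.
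Each excess has weight at least $d+1$, and $r(d+1)>s$, so the collection has
fewer than $r$ members. Its join therefore has weight at most $s$, which gives
$|T|\leq s$. By maximality, every $\vx\in A$ outside $\BB(\vq,d)$ has
$x_i>q_i$ for some $i\in T$. Each $i$ accounts for at most $M$ members.
\end{proof}

\begin{claim}\label{cl:all}
If $\vc\in\DD(\vq)$ and $|\vc|=p$, then $A\subset\BB(\vc,d)$.
\end{claim}
\begin{proof}
As $p<r$, we may assume that $\supp(\vc)\subset[r-1]$. For $j\in[r-1]$ the
family $A_j:=\{\vy\in A:y_j\geq c_j\}$ has more than $M$ members.
Fix $\vx\in A$. For any choice of $\vy_j\in A_j$ we have
$\vc\prec\vy_1\vee\cdots\vee\vy_{r-1}$, and so
\begin{equation}\label{eq:join}
 |\vx\vee\vc\vee\vy_1\vee\cdots\vee\vy_{r-1}|\leq s.
\end{equation}
Now choose the $\vy_j$ one at a time. At step $j$ the vector
$\vz:=\vx\vee\vc\vee\vy_1\vee\cdots\vee\vy_{j-1}$ has weight at most $s$ by
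\eqref{eq:join}, so $|\BB(\vz,d-1)|\leq M<|A_j|$ by \eqref{eq:ball}.
We can thus take $\vy_j\in A_j$ outside $\BB(\vz,d-1)$, that is, with
$|\vz\vee\vy_j|\geq|\vz|+d$. For this choice \eqref{eq:join} yields
\[
 p+|\vx\setminus\vc|+(r-1)d\leq s=p+rd,
\]
and hence $|\vx\setminus\vc|\leq d$.
\end{proof}

By \eqref{eq:ball} and \eqref{eq:big}, a ball $\BB(\vb,d)$ which misses at most
$sM$ members of $A$ must have $|\DD(\vb)|\geq2^p$. By Claim~\ref{cl:few} this
applies to $\vb=\vq$. So $|\vq|\geq p$, and we can pick $\vc\in\DD(\vq)$ of
weight $p$. By Claim~\ref{cl:all} we have $A\subset\BB(\vc,d)$, so it also
applies to $\vb=\vc$. Then $|\DD(\vc)|\geq2^{|\vc|}$, which forces
$\vc\in\{0,1\}^n$. Theorem~\ref{thm:large} is proved. \qed

\section{A balancing injection and proof of Theorem~\ref{thm:P}}
Throughout this section $n\geq r$ and $u=n-r+1$. In the two lemmas $d\in\N$
and $\va\in\N^n$ satisfy $|\va|=s-rd$. The first lemma is part of
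\cite[Lemma~1]{FST}, and we include a proof. Its part (ii) serves only to show
that the bounds are attained.

\begin{la}\label{la:K}
{\rm(i)} If $\vx\in\N^n$ and every $u$ entries of $\vx\setminus\va$ have sum at
most $d$, then $\vx\in K(r,n,\va,d)$.

{\rm(ii)} The family $K(r,n,\va,d)$ is $r$-wise $s$-union.
\end{la}
\begin{proof}
(i) Let $y_1\geq\cdots\geq y_n\geq0$ be the entries of $\vx\setminus\va$, and
put $i:=y_u$. Then
\[
 0\leq|\vx\setminus(\va+i\one)|=y_1+\cdots+y_u-ui\leq d-ui,
\]
so $i\leq d/u$ and $\vx\in\BB(\va+i\one,d-ui)$.

(ii) Let $\vx_k\in\BB(\va+i_k\one,d-ui_k)$ for $k\in[r]$, where $i:=i_1$ is the
largest of the $i_k$, and put $\vb:=\va+i\one$. Adding $\one$ to a center lowers
the weight of a nonzero excess by at least $1$, so
$|\vx_k\setminus\vb|\leq\max\{0,\,d-ui_k-(i-i_k)\}\leq d-i$.
Using this for $k\geq2$ we get
\[
 |\vx_1\vee\cdots\vee\vx_r|\leq|\va|+ni+(d-ui)+(r-1)(d-i)=s.\qedhere
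\]
\end{proof}

\begin{la}\label{la:balance}
The Conjecture, including the case of equality, holds for every
$A\subset K(r,n,\va,d)$.
\end{la}
\begin{proof}
Suppose that $\va$ is not balanced, say $a_1\geq a_2+2$, and put
$\va':=\va-\ve_1+\ve_2$. Such steps decrease $\sum a_j^2$, so repeating them
leads to a balanced vector of weight $s-rd$. It is therefore enough to show
that $|K(r,n,\va,d)|<|K(r,n,\va',d)|$.

Translation by $-\va$ turns $K(r,n,\va,d)$ into
$Y(\va):=\{\vy\in Y:-\va\prec\vy\}$, where
\[
 Y:=\Big\{\vy\in\Z^n:\sum_{j=1}^n\max\{y_j-i,0\}\leq d-ui
 \text{ for some }i\in\N\Big\}.
\]
The set $Y$ does not depend on $\va$. Membership in it is unaffected by
permuting the entries, or by replacing one negative entry with another.

The points of $Y(\va)$ outside $Y(\va')$ are those with first entry $-a_1$.
Apply to them the injection
\[
 (-a_1,\,t,\,y_3,\ldots,y_n)\longmapsto(t,\,-a_2-1,\,y_3,\ldots,y_n).
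\]
Each image lies in $Y$. It lies in $Y(\va')$ because $t\geq-a_2>-a'_1$, and
its second entry shows that it is not in $Y(\va)$. The point $-\va'$ is also in
$Y(\va')$ and not in $Y(\va)$, but it is not an image, again because
$t>-a'_1$. Hence $|Y(\va)|<|Y(\va')|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Let $\vx\in A$, and let $I\subset[n]$ have $u$ elements. Joining $\vx$ with the
$r-1$ members $\va+d\ve_j$, $j\notin I$, we obtain
\[
 |\va|+\sum_{j\in I}(\vx\setminus\va)_j+(r-1)d\leq s=|\va|+rd.
\]
So $A\subset K(r,n,\va,d)$ by Lemma~\ref{la:K}(i), and Lemma~\ref{la:balance}
applies.
\end{proof}

\begin{cor}[\cite{FST}]\label{cor}
The Conjecture holds for $n=r+1$.
\end{cor}
\begin{proof}
Let $A\neq\emptyset$ be $r$-wise $s$-union, and let $\vm$ be the join of all
its members. By Lemma~\ref{la:balance} we only have to place $A$ inside some
$K(r,n,\va,d)$. If $|\vm|\leq s$, take $d=0$ and any $\va$ of weight $s$ with
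$\vm\prec\va$.

Otherwise put $d:=|\vm|-s$ and $\va:=\vm-d\one$. Each $m_j$ is attained by a
member of $A$, so any $r$ entries of $\vm$ have sum at most $s$. This says that
$|\vm|-m_j\leq s$, or $a_j\geq0$, for all $j$. Also $|\va|=s-rd$.
Now let $\vx\in A$ and $j\neq k$. Joining $\vx$ with members which attain the
$r-1$ entries $m_l$, $l\neq j,k$, gives $x_j+x_k+|\vm|-m_j-m_k\leq s$, that is,
\[
 (x_j-a_j)+(x_k-a_k)\leq d.
\]
Each of the two terms is itself at most $d$, since $\vx\prec\vm$. So any two
entries of $\vx\setminus\va$ have sum at most $d$. As $u=2$,
Lemma~\ref{la:K}(i) gives $\vx\in K(r,n,\va,d)$.
\end{proof}

\end{document}
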